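# Exact Kondo Dynamics of a Trapped Fermi Gas at Finite Temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of nine atoms have indicated that the Kondo effect suppresses the center-of-mass motion of a Fermi gas after a shift of its trap. We solve this quench problem in the limit of a wide trap, for every exchange coupling and every positive temperature, throughout the first half period. The trajectory is an explicit linear functional of the equilibrium T matrix of the impurity. For a degenerate gas, the velocity after a quarter period, relative to its impurity-free value, equals the dc conductance in units of $2e^2/h$. This holds for any strength of damping. We obtain the logarithmic suppression above the Kondo temperature with its coefficient, and a logarithm of opposite sign for ferromagnetic exchange.

---

A localized spin coupled antiferromagnetically to a Fermi sea produces a resistance that grows logarithmically on cooling [1]. Fermionic alkaline-earth-like atoms can realize this system, with a ${}^3P_0$ atom as the impurity and ${}^1S_0$ atoms as the sea [2]. In ${}^{171}$Yb the exchange has the required sign, and spin-exchange dynamics have been observed [3].

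A trapped gas has no leads, so its resistance must be inferred from its motion. Goto and Danshita [4] proposed to shift the trap and follow the center of mass (COM). They simulated nine atoms and found a logarithmic suppression of the peak velocity at temperatures between about $0.1T_K$ and the Kondo temperature $T_K$. They related it to the resistance by a Joule-heat estimate [5], which assumes weak damping and contains an undetermined constant. The range $T>T_K$ was beyond their numerics.

Later studies of this platform used perturbation theory for dilute impurities [6] and exact diagonalization of small rings [7]. The dipole mode has been analyzed for a static barrier [8], and large-scale transport for noninteracting defects and integrable impurities [9]. We know of no derivation of the COM trajectory for an interacting impurity in a trap.

In this letter, we derive that trajectory for the lattice model of Ref. [4]. We borrow the separation into even and odd orbitals from the theory of quantum-dot conductance [10]. The new step is to control the dynamics up to times of the order of the trap period, which diverges in the limit. We neither expand in the coupling nor assume that the impurity reaches a steady state. Proofs are in the Supplemental Material.

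***Model and method.***— We set $\hbar$, $k_B$, the lattice constant and the hopping $J$ to one. After the quench the Hamiltonian is

$$
\hat H=-\sum_{j\in\mathbb Z,\sigma}(\hat c^\dagger_{j\sigma}\hat c_{j+1\sigma}+\mathrm{H.c.})+w\sum_{j,\sigma}j^2\hat n_{j\sigma}+\hat W,
\qquad \hat W=V\,\hat{\mathbf s}_0\cdot\hat{\mathbf S}_{\rm imp}.
\tag{1}
$$

The bare dipole frequency is $\omega=2\sqrt w$. Initially the trap is centered at $x_c\neq0$. The gas is in the grand-canonical state at temperature $T=1/\beta$, with chemical potential $\mu$ measured from the trap potential at site 0.

The COM position is $\hat x_G=N^{-1}\sum_{j,\sigma} j\hat n_{j\sigma}$, where $N$ is the mean atom number, and $\hat v_G$ is its velocity. We write $f$ for the Fermi function, $F=-f'$, and

$$
\kappa(E,E')=\frac{f(E')-f(E)}{E-E'} .
$$

Let $h$ be the one-particle Hamiltonian without the impurity, $x$ the position operator, and $|0\rangle$ the orbital at site 0. The impurity enters through its equilibrium T matrix in the centered trap. With $\xi=[\hat W,\hat c^\dagger_{0\sigma}]$, it is

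$$
\mathcal T_w(z)=b_w-i\int_0^\infty du\,e^{izu}\tau_w(u),\qquad
b_w=\langle\{\hat c_{0\sigma},\xi\}\rangle,\qquad
\tau_w(u)=\langle\{\xi^\dagger(u),\xi\}\rangle .
\tag{2}
$$

The one-particle Green function is $\mathcal G=g+g|0\rangle\mathcal T_w\langle0|g$, where $g=(z-h)^{-1}$.

**Theorem 1 (any trap).** Let $\varphi_l$ be the odd eigenfunctions of $h$, with energies $\epsilon_l$. Let $\nu_{l\sigma}$ be the spectral measure of $\langle x\varphi_l|\mathcal G(z)|x\varphi_l\rangle$. For all $V$, $T>0$, $w>0$ and $t$,

$$
\langle\hat x_G(t)\rangle=\frac{4wx_c}{N}\sum_{\sigma,l}\int d\nu_{l\sigma}(E)\,\kappa(E,\epsilon_l)\cos[(E-\epsilon_l)t]+O(x_c^3).
\tag{3}
$$

The linear response therefore requires only one equilibrium function. For a wide trap it can be evaluated explicitly.

As $w\to0$, $\mathcal T_w$ converges to the T matrix $\mathcal T$ of the untrapped chain. Inside the band we define the reflection probability

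$$
r(E)=-\pi\rho(E)\,\mathrm{Im}\,\mathcal T(E+i0),\qquad \rho(E)=\frac1{\pi\sqrt{4-E^2}} .
\tag{4}
$$

It includes inelastic scattering and satisfies $0\le r\le1$.

In the variables $q=\omega x$ and $\phi=\omega t$, a classical atom is a pendulum [11]. Its energy is $E=q^2/4-2\cos k$, and it moves according to $\dot q=2\sin k$, $\dot k=-q/2$. The orbit that leaves the origin to the right with energy $|E|<2$ is

$$
q_E(\phi)=4\sqrt{m(1-m)}\;\mathrm{sd}(\phi|m),\qquad m=(E+2)/4 .
$$

Here sd is a Jacobi elliptic function, with quarter period $K(m)>\pi/2$. We also define

$$
\mathcal C_0(\phi)=\int\frac{dq\,dk}{2\pi}\,F(E)\,q\,q(\phi),
$$

where $q(\phi)$ is the classical position evolved from $(q,k)$.

**Theorem 2 (wide trap).** Fix any $V$, $\mu$ and $T>0$. Let $\omega\to0$ with $\omega x_c^2\to0$, for example at fixed $x_c$. Then, uniformly for $0\le\phi=\omega t\le\pi$,

$$
\frac{\langle\hat x_G(t)\rangle}{\langle\hat x_G(0)\rangle}\to\mathcal X(\phi),\qquad
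\frac{\langle\hat v_G(t)\rangle}{\omega\langle\hat x_G(0)\rangle}\to\mathcal X'(\phi),
$$

where

$$
\boxed{\;\mathcal X(\phi)=\frac1{\mathcal C_0(0)}\left[\mathcal C_0(\phi)+\frac2\pi\int_{-2}^{2}dE\,F(E)\,r(E)\int_0^\phi ds\,q_E(s)\,q_E(\phi-s)\right].\;}
\tag{5}
$$

The first term describes dephasing by the lattice. The second counts atoms that reach the impurity at time $s$ and are reflected.

Both proofs use only that $\hat W$ conserves particle number and acts on site 0 and a finite-dimensional impurity. They therefore cover anisotropic exchange and more spin components, with $r$ averaged over spin. They also cover the direct interaction, which Ref. [4] assumed to be canceled and which is large in ${}^{171}$Yb [7].

***Velocity and conductance.***— Define

$$
\mathcal R(T)=\int_{-2}^2dE\,F(E)\,r(E).
$$

The Kubo conductance of the untrapped chain is $G=G_0\int_{-2}^2dE\,F(1-r)$, where $G_0$ is the conductance quantum $2e^2/h$ [10]. In a degenerate gas this gives $G/G_0=1-\mathcal R$, up to exponentially small terms.

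Let $E_F=\mu+2$ and $m_F=E_F/4$. We take $0<m_F\le0.9$, which includes half filling at the trap center ($m_F=1/2$). At the quarter period $K_F=K(m_F)$ of the Fermi orbit, Eq. (5) gives

$$
\frac{\mathcal X'(K_F)}{\mathcal X'(K_F)\big|_{\hat W=0}}=\frac{G}{G_0}+O(T/E_F).
\tag{6}
$$

A ratio of two velocities thus measures the conductance with no adjustable constant.

At low filling the whole trajectory is elementary. Up to $O(m_F)+O(T/E_F)$,

$$
\mathcal X=\cos\phi+\frac{2\mathcal R}{\pi}(\sin\phi-\phi\cos\phi),\qquad
\mathcal X'=-\Big(1-\frac{2\mathcal R\phi}{\pi}\Big)\sin\phi .
\tag{7}
$$

The observable of Ref. [4], taken over the first half period, is $\tilde R=1-\max|\mathcal X'|$. Equation (7) determines it parametrically:

$$
\mathcal R=\frac{\pi}{2(\theta+\tan\theta)},\qquad
\tilde R=1-\frac{\sin^2\theta}{\sin\theta+\theta\cos\theta}.
\tag{8}
$$

For weak damping, $\tilde R=\mathcal R-2\mathcal R^2/\pi^2+O(\mathcal R^3)$. This confirms the proportionality estimated in Ref. [4] and fixes its constant. For strong damping the proportionality fails: $\tilde R$ saturates at $0.643$ as the conductance vanishes.

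***Antiferromagnetic case.***— Write $\mu=-2\cos k_F$ and $\rho_F=\rho(\mu)$. Kondo's third-order calculation [1], carried out for this lattice, gives

$$
\mathcal R=\frac{3\pi^2}{16}(\rho_FV)^2\Big[1+2\rho_FV\ln\frac{T_*}{T}\Big]+O(V^4),
\qquad T_*=\frac{2e^{1+\gamma}}{\pi}J\sin^2k_F .
\tag{9}
$$

Here $\gamma$ is Euler's constant. The expansion is at fixed $T$, and we omit corrections that vanish as $T\to0$. For $V>0$, Eqs. (6) and (9) establish the logarithmic suppression of the COM velocity on the high-temperature side, which Ref. [4] left open.

Because Theorem 2 is nonperturbative, known equilibrium results can also be inserted into it. We quote the following for weak bare coupling, without rederiving them:

- For $T_K\ll T\ll E_F$, the leading logarithms sum to $\mathcal R\simeq3\pi^2/[16\ln^2(T/T_K)]$ [10].
- For $T\ll T_K$ and negligible potential scattering, $1-\mathcal R\propto(T/T_K)^2$ [12].
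- In between, $\mathcal R$ follows the universal curve known from the numerical renormalization group [13].

The COM velocity therefore traces the whole crossover. At its low-temperature end $\mathcal X(\pi)\to+1$ at low filling, so the cloud is back at its starting point after half a bare period.

***Fully spin-polarized and ferromagnetic cases.***— In the polarized system the impurity is a potential $U=V/4$, and

$$
r(E)=\frac{U^2}{U^2+4-E^2}.
$$

Hence $\mathcal R=r(\mu)+O(T^2)$. There is no logarithm, in agreement with Ref. [4].

For $V<0$, Ref. [4] saw no temperature dependence with nine atoms. Equation (9) shows that a wide trap does have one. The damping *decreases* logarithmically on cooling, so the sign of the logarithm reveals the sign of the exchange.

***Summary.***— We obtained the COM trajectory of the trapped Kondo model at arbitrary coupling and temperature, and showed that it measures the dc conductance.

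Theorem 2 is restricted to the grand-canonical ensemble, the first half period, and displacements $x_c=o(\omega^{-1/2})$. It gives no convergence rate, and it does not give $r(E)$ in closed form. The simulations of Ref. [4] have fixed $N$ and $\omega/T$ between about $0.5$ and $5$, so they lie outside this limit. For such traps Theorem 1 gives the grand-canonical linear response. Later half periods and nonlinear transport remain open.

---

# Supplemental Material

Constants may depend on $T$, $\mu$ and $\hat W$, but not on $\omega\le1$ or $t$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms.

Let $v=i[h,x]=2\sin k$. For $a\in\{q,v\}$, let $\hat a$ be its second quantization and let $a(t)=e^{iht}ae^{-iht}$. Since $[\hat W,\hat q]=0$, we have $\hat x_G=\hat q/\omega N$ and $\hat v_G=\hat v/N$.

With $\hat H_\mu=\hat H-\mu\hat N$, the initial state is proportional to $\exp[-\beta(\hat H_\mu-\omega x_c\hat q/2)]$. Its linear response is governed by

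$$
C_a(t)=\int_0^\beta d\lambda\,\langle\hat a(t-i\lambda)\,\hat q\rangle ,
$$

where the average is taken at $x_c=0$.

## I. Validity of the one-particle reduction

We use the space of operators that add one fermion, with Mori's inner product $(A,B)=\langle\{A^\dagger,B\}\rangle$ [14]. The Liouvillian $\mathcal LA=[\hat H,A]$ is self-adjoint on this space. Expanding in eigenstates of $\hat H$ shows that $\langle AB^\dagger\rangle=(B,f(\mathcal L)A)$.

For fixed $\sigma$, the map $\iota\psi=\sum_j\psi_j\hat c^\dagger_{j\sigma}=\hat c^\dagger_\sigma(\psi)$ is an isometry. It satisfies

$$
\mathcal L\iota=\iota h+|\xi)\langle0|,\qquad \iota^*\xi=b_w|0\rangle,
\tag{S1}
$$

with $b_w$ real. In this notation $\tau_w(u)=(\xi,e^{-i\mathcal Lu}\xi)$. The adjoint of Eq. (S1) gives

$$
\iota^*(z-\mathcal L)^{-1}\xi=\mathcal T_w(z)\,g(z)|0\rangle .
\tag{S2}
$$

Equations (S1) and (S2) yield $\mathcal G=\iota^*(z-\mathcal L)^{-1}\iota=g+g|0\rangle\mathcal T_w\langle0|g$.

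Odd orbitals vanish at site 0. They are therefore free, and the Gibbs state factorizes between them and the rest of the system. Both $q$ and $v$ reverse parity, so

$$
\hat a=\sum_{\sigma,l}\big[\hat c^\dagger_\sigma(a\varphi_l)\,\hat c_\sigma(\varphi_l)+\mathrm{H.c.}\big].
$$

Each term of $C_a$ is thus a free odd-orbital correlator times an interacting one-particle correlator. The $\lambda$ integral is

$$
\int_0^\beta d\lambda\,e^{\lambda(E-E')}f(E)[1-f(E')]=\kappa(E,E').
\tag{S3}
$$

The two nonvanishing contractions are complex conjugates of each other, and

$$
C_a(t)=2\,\mathrm{Re}\sum_{\sigma,l}\big(\kappa(\mathcal L,\epsilon_l)\,\iota q\varphi_l,\;e^{i(\mathcal L-\epsilon_l)t}\iota a\varphi_l\big).
\tag{S4}
$$

To first order, $\langle\hat q(t)\rangle=\omega x_cC_q(t)/2$. Even orders in $x_c$ vanish by reflection symmetry. This proves Theorem 1. ∎

## II. The T matrix of the untrapped chain

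Expand $b_w$ and $\tau_w(u)$ in Dyson series in $\hat W$, in both imaginary and real time. By Hölder's inequality, the $n$th term is bounded by $C^{n+1}(\beta+|u|)^n/n!$, uniformly in $w$. The ratio of interacting and free partition functions lies between $e^{-\beta\|\hat W\|}$ and $e^{\beta\|\hat W\|}$.

By Wick's theorem, each integrand is a polynomial in the quantities

$$
\langle0|f(h)e^{(\lambda+is)(h-\mu)}|0\rangle,\qquad 0\le\lambda\le\beta .
$$

These are expectations of bounded continuous functions of $h$. They converge as $w\to0$, because the spectral measure of $h$ at site 0 converges weakly to $\rho(E)dE$.

Dominated convergence gives $b_w\to b$ and $\tau_w(u)\to\tau(u)$ for every $V$. The same limits arise from long untrapped chains. Also $|\tau_w|\le2\|\xi\|^2$, so $\mathcal T_w(z)\to\mathcal T(z)$ for $\mathrm{Im}\,z>0$.

Now take norms in Eq. (S2), use $\|\iota^*\|=1$, and multiply by $\mathrm{Im}\,z$. This gives

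$$
|\mathcal T_w|^2\,\big|\mathrm{Im}\langle0|g|0\rangle\big|\le-\mathrm{Im}\,\mathcal T_w .
$$

The inequality survives the limit $w\to0$. Hence $\mathcal T(z)$ stays bounded as $z$ approaches any compact subset of $(-2,2)$. Its boundary values exist almost everywhere and satisfy $|\mathcal T|\le1/\pi\rho$. Therefore $0\le r\le1$.

## III. Validity of linear response

We show that, uniformly in $t$,

$$
\langle\hat a(t)\rangle_{x_c}=\frac{x_c}{2}\big[\omega C_a(t)+O(\omega x_c^2)\big].
\tag{S5}
$$

Consider the entire function

$$
Z(y,y')=\mathrm{Tr}\exp\big[-\beta\hat H_\mu+\sqrt\omega\,(y\hat q+y'\hat a(t))\big].
$$

For Hermitian $A$ and $B$ we have $|\mathrm{Tr}\,e^{A+iB}|\le\mathrm{Tr}\,e^A$, and $\ln\mathrm{Tr}\,e^A$ is convex. Thus

$$
|Z(y,y')|^2\le Z(2\,\mathrm{Re}\,y,0)\;Z(0,2\,\mathrm{Re}\,y').
$$

The right side is independent of $t$. Removing $\hat W$ changes each factor by at most $e^{\beta\|\hat W\|}$, so it suffices to bound the free gas with $h_y=h-y\sqrt\omega\,a/\beta$ and real $|y|\le2$.

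For this gas $\ln Z$ is even in $y$. Convexity of the integrand in Eq. (S3) gives $\kappa(E,E')\le\beta[f(E)+f(E')]/2$. The second derivative of $\ln Z$ is therefore at most $\omega\,\mathrm{Tr}[f(h_y)a^2]$ per spin.

Since $h_y\ge q^2/8-C$, we have $a^2\le C(h_y+C)$. By the min-max principle, $\mathrm{Tr}[f(h_y)(h_y+C)]=O(1/\omega)$. It follows that $Z(y,y')/Z(0,0)$ is uniformly bounded for $|y|,|y'|\le1$.

Reflection symmetry gives $Z(-y,-y')=Z(y,y')$. Cauchy's estimates then yield

$$
\sqrt\omega\,\langle\hat a(t)\rangle_{x_c}=\frac{\partial_{y'}Z(y,0)}{Z(y,0)}=\frac{y\,\omega}{\beta}\,C_a(t)+O(y^3),
\qquad y=\frac{\beta x_c\sqrt\omega}{2}.
$$

This is Eq. (S5).

## IV. The wide-trap limit

By Eq. (S5), it suffices to prove that, per spin component,

$$
\omega C_q(0)\to\mathcal C_0(0),\qquad \omega C_v(t)\to\mathcal C_0(0)\,\mathcal X'(\phi).
\tag{S6}
$$

The position then follows by integrating the velocity.

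In momentum space, $h=-(\omega^2/4)\partial_k^2-2\cos k$ is a semiclassical Schrödinger operator on the circle, with Planck constant $\omega$. We have $x=i\partial_k$, and $|0\rangle$ is the constant function. We use two standard results [15].

**(a) Functional calculus.** For a Schwartz function $\Phi$, $\Phi(h)$ is a pseudodifferential operator of order $-\infty$ with principal symbol $\Phi(E)$. Its full symbol expansion is supported where $E\in\mathrm{supp}\,\Phi$. For operators of this order, $\omega\,\mathrm{Tr}$ converges to the integral of the principal symbol against $dq\,dk/2\pi$.

**(b) Egorov's theorem.** Conjugation by $e^{iht}$ maps compactly microlocalized pseudodifferential operators to operators of the same kind. It transports their principal symbols along the classical flow. The symbol expansions are uniform for bounded $\omega t$.

A smooth function $\psi(k)$ is microlocalized at $q=0$, so a cutoff in $h$ equal to one on $[-3,3]$ changes it only by $O(\omega^\infty)$. Results (a) and (b) therefore give, for $a\in\{q,v\}$ and $|\omega t|\le\pi$,

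$$
a(t)\psi=(\mathcal D_0+\omega\mathcal D_1)\psi+O(\omega^2).
\tag{S7}
$$

Here $\mathcal D_0$ multiplies by the classical value of $a$ at time $\omega t$ on the orbit starting from $(0,k)$. The differential operator $\mathcal D_1$ has smooth, uniformly bounded coefficients. The remainder estimate holds in $C^\infty$, uniformly on bounded sets of $\psi$.

### Step 1. Removing the impurity from the thermal weight

Write $F(E)=\int du\,p(u)e^{iuE}$, where $p$ is a Schwartz function. Then

$$
\kappa(E,E')=\int du\,p(u)\int_0^1d\theta\,e^{i\theta uE+i(1-\theta)uE'} .
$$

Equation (S1) implies

$$
e^{is\mathcal L}\iota-\iota e^{ish}=i\int_0^sds'\,e^{i(s-s')\mathcal L}|\xi)\langle0|e^{is'h}.
\tag{S8}
$$

In Eq. (S4), replace $\kappa(\mathcal L,\epsilon_l)\iota$ by $\iota\kappa(h,\epsilon_l)$. By Cauchy–Schwarz in $l$, the error is at most a constant times

$$
\int du\,|u\,p(u)|\sup_{|s|,|s'|\le|u|}\big\|q\,e^{is'h}|0\rangle\big\|\;\big\|a\,\iota^*e^{i(s-t)\mathcal L}\xi\big\| .
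$$

The first norm is at most $2\omega|s'|$, because $q|0\rangle=0$ and $\|[h,q]\|=2\omega$. For $a=v$, the second norm is bounded. For $a=q$ and $t=0$, it is at most $C\omega(|s|+s^2)$ by the adjoint of Eq. (S8). The error is $O(\omega)$ in both cases.

Define $Y$ by $Y_{nl}=\kappa(\epsilon_n,\epsilon_l)q_{nl}$ in the full eigenbasis of $h$, and put

$$
\delta U(t)=\iota^*e^{-i\mathcal Lt}\iota-e^{-iht}.
$$

This operator acts only on even orbitals, vanishes at $t=0$, and has norm at most 2. Per spin, Eq. (S4) becomes

$$
C_a(t)=\mathrm{Tr}[a(t)Y]+2\,\mathrm{Re}\,\mathrm{Tr}[e^{iht}a\,\delta U(t)\,Y]+O(\omega).
\tag{S9}
$$

### Step 2. Simplifying the weight

Put $\Delta=Y-F(h)q$. Both $F$ and $|F'|$ are bounded by $Cf$, and $f$ is decreasing. For $E,E'\ge-2$ and $E_<=\min(E,E')$, this gives

$$
(E+3)\,|\kappa(E,E')-F(E)|\le C\,(E_<+3)f(E_<)\,|E-E'| .
$$

Since $|(\epsilon_n-\epsilon_l)q_{nl}|=\omega|v_{nl}|$, we obtain

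$$
\|(h+3)\Delta\|_2^2\le C\omega^2\,\mathrm{Tr}[(h+3)^2f(h)^2]=O(\omega).
$$

From $q^2\le4(h+2)$ and the min-max principle,

$$
\|(h+3)^{-1}\|_2^2+\|q(h+3)^{-1}\|_2^2\le5\,\mathrm{Tr}(h+3)^{-1}=O(1/\omega).
$$

Hence $\|\Delta\|_1+\|q\Delta\|_1=O(1)$. Together with (a), this proves the first limit in Eq. (S6).

Next choose a smooth, compactly supported cutoff $0\le\chi(E)\le1$ that vanishes near $E=\pm2$. Put $F_\chi=\chi F$. By (a),

$$
\limsup_{\omega\to0}\;\omega\|Y-F_\chi(h)q\|_1\le2\int\frac{dq\,dk}{2\pi}\,(F-F_\chi)\sqrt{E+3}.
$$

The right side tends to zero as $\chi\to1$ almost everywhere. Since $v$ and $\delta U$ are bounded, we may replace $Y$ by $F_\chi(h)q$ in Eq. (S9) for $a=v$, and remove the cutoff at the end. By (a) and (b), the first term of Eq. (S9) then contributes $\mathcal C_0'(\phi)$ to $\omega C_v$.

### Step 3. The scattering term

Using Eq. (S8) and its adjoint, we find

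$$
\delta U(t)=-\int_0^tds\int_0^{t-s}du\,[ib_w\delta(u)+\tau_w(u)]\;e^{-ih(t-s-u)}|0\rangle\langle0|e^{-ihs},
$$

where the delta function has full weight. The second term of Eq. (S9), multiplied by $\omega$, is therefore

$$
-2\,\mathrm{Re}\;\omega\int_0^tds\int_0^{t-s}du\,[ib_w\delta(u)+\tau_w(u)]\,M(s,u),
\tag{S10}
$$

with

$$
M=\langle\psi'|e^{ihu}|\psi\rangle,\qquad
\psi'=q(-s)F_\chi(h)|0\rangle,\qquad
\psi=v(t-s-u)|0\rangle .
$$

By (a) and Eq. (S7), $\psi$ and $\psi'$ lie in bounded sets of $C^\infty$. Up to $O(\omega^2)$, $\psi'$ is supported in

$$
I=\{k:-2\cos k\in\mathrm{supp}\,\chi\}.
$$

This set is compact and excludes $k=0$ and $k=\pi$.

We know only that $\tau_w$ is bounded. The required decay in $u$ comes from the free motion.

**Lemma.** Let $\psi$ and $\psi'$ range over bounded sets of $C^\infty$, with $\psi'$ supported in $I$. Then

$$
|\langle\psi'|e^{ihu}|\psi\rangle|\le C(1+u)^{-2}\qquad\text{for }0\le u\le\pi/\omega .
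$$

*Proof.* We use a commutator argument in the manner of Mourre [16], and may assume $u\ge1$. The mean velocity

$$
\bar v=\frac{x(u)-x}{u}=\frac1u\int_0^uds\,v(s)
$$

has an expansion of the form (S7). Its leading term is $\mathcal D_0=\pm q_E(\omega u)/\omega u$, with $E=-2\cos k$.

Every orbit starting in $I$ leaves the origin with nonzero speed and first returns at $\phi=2K(m)>\pi$. By compactness, $|\mathcal D_0|\ge c>0$ on $I$ for $0\le\omega u\le\pi$. The function

$$
\eta=\mathcal D_0^{-1}\psi'-\omega\,\mathcal D_0^{-1}\mathcal D_1\mathcal D_0^{-1}\psi'
$$

is thus bounded in $C^\infty$, is supported in $I$, and satisfies $\psi'=\bar v\eta+O(\omega^2)$. Since $x(u)e^{ihu}=e^{ihu}x$,

$$
\langle\psi'|e^{ihu}|\psi\rangle=\frac1u\Big[\langle\eta|e^{ihu}|x\psi\rangle-\langle x\eta|e^{ihu}|\psi\rangle\Big]+O(\omega^2).
$$

Both terms in brackets satisfy the hypotheses again. A second application gives $O(u^{-2})+O(\omega^2)$, and $\omega\le\pi/u$. ∎

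### Step 4. Passing to the limit

Fix $u$ and $\phi'=\omega s$. Duhamel's formula gives $e^{ihu}\psi=e^{-2iu\cos k}\psi+O(\omega^2)$. Combining $\pm k$ in Eq. (S7) and using that $q_E$ is odd, we obtain

$$
M\to-\int_{-2}^2dE\,\rho(E)F_\chi(E)\,q_E(\phi')\,\dot q_E(\phi-\phi')\,e^{iEu}.
$$

The Lemma and Sec. II justify dominated convergence in Eq. (S10). The convergence is uniform in $\phi$, since the same argument applies along any convergent sequence of values of $\phi$.

By Eq. (2), the $u$ integral produces $i\mathcal T(E+i0)$. This is legitimate because the weight is smooth and supported inside the band, where $\mathcal T$ is bounded. Since $2\rho\,\mathrm{Re}(i\mathcal T)=2r/\pi$, Eq. (S10) converges to

$$
\frac2\pi\int_{-2}^2dE\,F_\chi(E)\,r(E)\int_0^\phi d\phi'\,q_E(\phi')\,\dot q_E(\phi-\phi').
$$

We now let $\chi\to1$, using $0\le r\le1$. Because $q_E(0)=0$, the result is the $\phi$ derivative of the second term in the brackets of Eq. (5). This proves Eq. (S6) and Theorem 2. ∎

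## V. Relation between conductance and the center-of-mass velocity

The weight $F$ is concentrated within $O(T)$ of $\mu$, and $0\le r\le1$. We may therefore evaluate the smooth orbit factors in Eq. (5) at $E=\mu$, with error $O(T/E_F)$. Along orbits $dq\,dk=dE\,ds$, so

$$
\mathcal X(\phi)=\frac{\int_0^{2K_F}q_\mu(s)q_\mu(s+\phi)\,ds+2\mathcal R\int_0^\phi q_\mu(s)q_\mu(\phi-s)\,ds}{\int_0^{2K_F}q_\mu(s)^2\,ds}+O(T/E_F).
\tag{S11}
$$

The same estimate holds for the derivative. For $m_F\le0.9$ we have $K_F<\pi$, so the quarter period lies within the range of Theorem 2.

The symmetries $q_\mu(2K_F-s)=q_\mu(s)=-q_\mu(-s)$ imply

$$
\int_0^{2K_F}q_\mu(s)\,\dot q_\mu(s+K_F)\,ds=-2\int_0^{K_F}q_\mu(s)\,\dot q_\mu(K_F-s)\,ds\neq0 .
$$

At $\phi=K_F$, the second term in the derivative of Eq. (S11) is thus $-\mathcal R$ times the first. This is Eq. (6).

For $m_F\to0$, we have $q_\mu\propto\sin\phi+O(m_F)$, which gives Eq. (7). Since $\mathcal R\le1$, the speed in Eq. (7) at $\pi-\phi$ never exceeds that at $\phi\le\pi/2$. The maximum is attained at the angle $\theta$ that solves $\theta+\tan\theta=\pi/2\mathcal R$, which gives Eq. (8). At $\mathcal R=1$, $\theta\approx0.710$ and $\tilde R\approx0.643$.

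## VI. The Kondo logarithm

The quantity $\mathcal R$ changes by only $O(e^{-c/T})$, uniformly in $V$, if we insert a smooth cutoff that is supported inside the band and equals one near $\mu$. With this cutoff, $\mathcal R$ is an integral of $\tau(u)$ against a Schwartz function.

By Duhamel's formula and Hölder's inequality, the $n$th derivative of $\tau(u)$ in $V$ is at most $C_n(1+|u|)^n$. Taylor's theorem therefore applies, with remainder $O(V^4)$ after third order.

We compute the coefficients in imaginary time. For $0<\lambda<\beta$, let

$$
g_E(\lambda)=-[1-f(E)]e^{-\lambda(E-\mu)},\qquad g_0(\lambda)=\int dE\,\rho(E)\,g_E(\lambda),
$$

both extended antiperiodically. Through third order, diagrams with closed fermion loops vanish by the spin traces. The remaining terms are

$$
\mathcal T(\lambda)=\frac{3V^2}{16}g_0(\lambda)-\frac{3V^3}{32}\Big(\int_0^\lambda-\int_\lambda^\beta\Big)d\lambda'\,g_0(\lambda-\lambda')\,g_0(\lambda').
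$$

Direct integration turns the difference of integrals into $-2\int dE\,\rho(E)\Lambda(E)g_E(\lambda)$, where

$$
\Lambda(E)=\mathrm P\!\int d\epsilon\,\rho(\epsilon)\,\frac{1-2f(\epsilon)}{\epsilon-E}.
$$

Through third order, therefore, $r=(3\pi^2/16)(\rho V)^2(1+V\Lambda)$.

At zero temperature and chemical potential $\mu'=-2\cos k'$, with $E=-2\cos k$,

$$
\Lambda=2\rho(E)\ln\left|\frac{\sin[(k+k')/2]}{\sin[(k-k')/2]}\right|\simeq2\rho_F\ln\frac{4\sin^2k_F}{|E-\mu'|}.
$$

The last form holds for $E$ and $\mu'$ near $\mu$. At temperature $T$, this expression is averaged over $\mu'$ with weight $F$. To obtain $\mathcal R$, we average over $E$ with the same weight.

The variable $(E-\mu')/T$ has characteristic function $(\pi u/\sinh\pi u)^2$. The mean of its logarithm is

$$
\Big\langle\ln\frac{|E-\mu'|}{T}\Big\rangle=\int_0^\infty\frac{du}{u}\Big[e^{-u}-\Big(\frac{\pi u}{\sinh\pi u}\Big)^2\Big]
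=\lim_{s\to0}\big[\Gamma(s)-(2\pi)^{-s}\Gamma(s+2)\zeta(1+s)\big]=\ln2\pi-1-\gamma .
$$

The averaged $\Lambda$ is thus $2\rho_F\ln(T_*/T)+o(1)$, which gives Eq. (9). The same thermal constant appears in the quantum-dot conductance of Ref. [17].
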